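\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\bsum}{\mathbin{\natural}}

\begin{document}

\title[Locally toric near-symplectic $4$-manifolds]{Locally toric and almost toric near-symplectic $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which closed $4$-manifolds carry a near-symplectic form with a
locally toric fibration, answering a question of Gay and Symington. Apart from
three exceptional families, a smooth locally toric or almost toric fibration
over a surface with boundary is Lagrangian for some near-symplectic form if and
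only if its total space has $b^+>0$.
\end{abstract}

\maketitle

\section{Introduction}

A Lagrangian torus fibration reduces a symplectic $4$-manifold to an affine
surface, where cutting and pasting is easy. Closed manifolds with such a
fibration are scarce, however. When the singular fibers are those of a moment
map together with nodal fibers, Leung and Symington \cite{LS} showed that the
base has nonnegative Euler characteristic, and they listed the few total spaces
that occur. Near-symplectic forms, which are allowed to vanish along circles,
are much more common than symplectic ones: they exist on every closed oriented
$4$-manifold with $b^+>0$ \cite{Honda}. Toric geometry was extended to these
forms by Gay and Symington \cite{GS} and by Kaufman \cite{Kaufman}.

Gay and Symington asked which $4$-manifolds with $b^+>0$ have a near-symplectic
form that admits a locally toric fibration \cite[Question 1.9]{GS}. They
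answered this for simply connected manifolds, and they decided when a
\emph{global} torus action can be made locally Hamiltonian
\cite[Theorems 1.10 and 1.14]{GS}. For fibrations with monodromy they gave
examples, showing that every monodromy occurs over every surface with boundary
\cite[Proposition 1.15]{GS}, but no criterion. Here we answer the question for
all closed manifolds. We also decide exactly which fibrations can be made
Lagrangian, with arbitrary monodromy and with nodal fibers allowed.

Throughout, $X$ is a closed, connected, oriented smooth $4$-manifold.

\begin{defn}
A closed $2$-form $\omega$ on $X$ is \emph{near-symplectic} if at each point
either $\omega^2>0$, or $\omega=0$ and the derivative of $\omega$ has rank $3$.
A map $\pi\colon X\to B$ onto a surface with corners is a \emph{locally toric
fibration} of $(X,\omega)$ if near each fiber it is the orbit map of an
effective Hamiltonian $T^2$ action. It is an \emph{almost toric fibration} if
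this holds except at finitely many \emph{nodal fibers}, near each of which
$\omega$ is symplectic and $\pi$ is a Lagrangian torus fibration with one
focus-focus point.
\end{defn}

Our answer involves two constructions. In both, boundary components are glued
in pairs by orientation reversing diffeomorphisms that are equivariant up to an
automorphism of $T^2$.

\begin{defn}\label{sums.def}
Take a nonempty finite collection of projective toric surfaces, possibly
singular. Delete invariant cone neighborhoods of an even number of fixed
points, among them all the singular points, and glue the boundary lens spaces
in pairs. The result, if connected, is a \emph{toric sum}.

Let $S^1$ act on $S^3\subset\bC\times\bR^2$ by rotating $\bC$, so that $T^2$
acts on $S^1\times S^3$. Delete $S^1\times D_i$ for an even number of disjoint
round balls $D_i\subset S^3$ centered on the fixed circle, and glue the
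boundary components in pairs. The result is a \emph{tube sum}.
\end{defn}

\begin{thm}\label{list.thm}
The manifold $X$ has a near-symplectic form with a locally toric fibration if
and only if it is one of the following:
\begin{enumerate}
\item the total space of a Lagrangian torus bundle over the torus or the Klein
bottle;
\item a tube sum with $b_1\ge 2$;
\item a toric sum.
\end{enumerate}
\end{thm}

The manifolds in (1) are symplectic and are listed in \cite{LS}. We deduce
Theorem \ref{list.thm} from a statement about individual fibrations. To make
it, we forget the form.

\begin{defn}\label{standard.def}
A map $\pi\colon X\to B$ onto a compact surface is a \emph{standard fibration}
with \emph{nodes} at a finite set $N\subset\operatorname{int}B$ if the
following hold.
\begin{enumerate}
\item Locally over $B-N$, $\pi$ is the orbit map of a smooth $T^2$ action
modeled on an invariant open subset of $\bC^2$. On overlaps these actions agree
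up to automorphisms of $T^2$.
\item Over a disk around each node there is a symplectic form, inducing the
orientation of $X$, for which $\pi$ is a Lagrangian fibration with one nodal
fiber and the local actions in (1) are Hamiltonian.
\end{enumerate}
\end{defn}

When $N=\emptyset$ these are the local torus actions of Yoshida \cite{Yoshida}.
Every almost toric fibration of a near-symplectic manifold is standard, by the
local models of \cite[Section 2]{GS} and the Arnold--Liouville theorem.

Suppose $\partial B\neq\emptyset$, and let $\Lambda$ be the local system over
$B-N$ formed by the lattices of the acting tori. Call $\pi$ \emph{parallel} if
there is a primitive rank one local subsystem $\Lambda_0\subset\Lambda$ that
contains every circle collapsed over $\partial B$. In that case the holonomy of
$\Lambda/\Lambda_0$ is trivial around the nodes and defines a character
$\epsilon\colon\pi_1(B)\to\{\pm1\}$. Let $w$ be the orientation character of
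$B$. A parallel fibration is \emph{exceptional} if
\begin{itemize}
\item[(E1)] $B$ is a torus with one hole and $\epsilon\ne1$, or
\item[(E2)] $B$ is a projective plane with two holes and $\epsilon=w$, or
\item[(E3)] $B$ is a Klein bottle with one hole and $\epsilon\notin\{1,w\}$.
\end{itemize}

\begin{thm}\label{main.thm}
Let $\pi\colon X\to B$ be a standard fibration with $\partial B\neq\emptyset$.
There is a near-symplectic form on $X$ for which $\pi$ is almost toric if and
only if $b^+(X)>0$ and $\pi$ is not exceptional.

If $\pi$ is exceptional, then $X$ has another standard fibration, with the same
number of nodes, that is almost toric for some near-symplectic form.
\end{thm}

The proof takes place in the base. If $\pi$ is not parallel, we cut $B$ into
exactly $b^+(X)$ convex polygons. We then reassemble them with two local moves.
The first joins two corners and creates one circle of zeros. The second
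replaces a corner by a node; it is Symington's model for a rational homology
ball \cite{Sym.blowdowns}. For smooth corners, the first move is visible in the
picture of $\bC P^2\#\bC P^2$ in \cite{GS}, and connected sums of torus
fibrations at corners are used in generalized complex geometry in \cite{CKW}.
What allows us to treat every monodromy is that the move works equally well at
orbifold corners. Parallel fibrations are assembled from flat cylinders and
M\"obius bands instead, and there a sign condition produces the exceptions.

\section{Background}

The goal of this section is to reduce the construction of a form on $X$ to the
construction of an affine structure on $B$. Put
$V=\operatorname{Hom}(\Lambda,\bR)$. This is the flat plane bundle in which
local moment maps take their values. An \emph{edge} is a component of
$\partial B$ minus its corners, and may be a circle. If $\pm\lambda\in\Lambda$
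is the circle collapsed over an edge, the \emph{line} of that edge is
$\ell=\lambda^\perp\subset V$. The orientation of $X$ matches local
orientations of $B$ with orientations of $V$, by the rule that a local
diffeomorphism $p$ from $B$ to $V$ preserves orientation when
$(dp_1\wedge dq_1+dp_2\wedge dq_2)^2>0$. Here $q_1,q_2$ are the angle
coordinates on the fibers.

We use the following facts.

\begin{enumerate}
\item In a chart as in Definition \ref{standard.def}(1), put $x_j=|z_j|^2/2$
and $q_j=\arg z_j$. A smooth equivariant function on such a chart is a monomial
in the $z_j$ and $\bar z_j$ times a smooth function of $x$ (a consequence of
\cite{Schwarz}). Hence the coordinates $x$ make $B-N$ a smooth surface with
corners, and the $\Lambda\otimes\bR$-valued forms $dq$ of two charts differ by
the pullback of a closed $1$-form that is smooth up to $\partial B$. A global
$T^2$ action with such charts and with contractible orbit space is determined
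up to equivariant diffeomorphism by its orbit space and isotropy groups
\cite{OR,HS}.

\item Where the form is symplectic, the moment image near a torus, circle or
point fiber is, respectively, open in the plane, in a half-plane bounded by
$\ell$, or in a convex wedge bounded by the lines of the two edges.

\item The map $f(s,t)=(s^2-t,\,2st)$ is a homeomorphism from $\{t\geq0\}$ to
the \emph{slit plane}, that is, $\bR^2$ cut open along the positive
$p_1$-axis. It is a diffeomorphism away from the origin, which we call a
\emph{fold}. On $S^1\times\bR\times\bC$, with coordinates $(q_1,s,z)$,
$t=|z|^2/2$ and $q_2=\arg z$, the form
\begin{equation}\label{fold.eq}
d(s^2-t)\wedge dq_1+d(2st)\wedge dq_2
\end{equation}
is smooth and near-symplectic, with zero set $\{s=z=0\}$
\cite[Example 2.2]{GS}. Conversely, in a locally toric fibration each component
of the zero set is a circle fiber, and the moment map identifies a neighborhood
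of its image in $B$ with a neighborhood of the fold in a slit plane, the slit
being parallel to $\ell$ \cite[Proposition 2.6]{GS}.

\item The \emph{nodal plane} $\cN$ is $\bR^2$ with the following integral
affine structure away from $0$. Off the negative $x$-axis the identity is a
chart, and near the negative $x$-axis a chart is
\[
\varphi(x,y)=(x-\max(y,0),\,y).
\]
Near the image of a nodal fiber, the base of a Lagrangian fibration is integral
affine isomorphic to a neighborhood of $0$ in $\cN$
\cite[Section 3.2]{Sym.blowdowns}; see also \cite{Sym.four}. The
\emph{eigenline} $\{y=0\}$ is the annihilator of the vanishing cycle. Crossing
the negative $x$-axis counterclockwise takes a vector $(a,b)$ to $(a-b,b)$. We
call this monodromy $T$. It has the same matrix in every positively oriented
integral basis whose first vector spans the eigenline. Note that
$(x,y)\mapsto(x,-y)$ is an automorphism of $\cN$.
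\end{enumerate}

We will cut $B$ into pieces whose corners correspond to orbifold points, so we
describe the combinatorial data in that generality.

\begin{defn}
A \emph{weighted surface} is a compact surface $B$, with finitely many corners
on its boundary and a finite set $N$ of interior nodes, together with
\begin{itemize}
\item a flat plane bundle $V$ over $B-N$ containing a flat lattice, and a flat
matching of the local orientations of $B$ and $V$, such that the monodromy
around each node is $T$;
\item a flat rational line $\ell\subset V$ along each edge, such that the two
lines at each corner are distinct.
\end{itemize}
A \emph{realization} of a weighted surface is a system of continuous maps $p$
to $V$, defined locally on $B-N$ and agreeing up to constants on overlaps, with
two properties. First, near each point $p$ is an orientation preserving
homeomorphism onto an open subset of a model: the plane at an interior point; a
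convex wedge bounded by the two lines at a corner; and at a point of an edge,
either a half-plane bounded by $\ell$, or a slit plane with the point at the
fold and the slit parallel to $\ell$. Second, near each node the resulting
integral affine structure is that of $\cN$.
\end{defn}

A realization can be moved by any isotopy of $B$ that fixes the corners and
nodes. It can also be replaced by its negative on any component of $B$.

The next statement is a version, with nodes and for a fixed total space, of the
correspondence between bases and fibrations in \cite{GS}.

\begin{prop}\label{form.prop}
Let $\pi\colon X\to B$ be a standard fibration with $\partial B\ne\emptyset$.
If its weighted surface has a realization, then $\pi$ is almost toric for a
near-symplectic form with one circle of zeros for each fold.
\end{prop}

\begin{proof}
Near a nodal fiber let $\omega^0$ be the form of
Definition \ref{standard.def}(2). Take a Lagrangian section through a regular
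point of that fiber. Action-angle coordinates based on this section give
$\omega^0=\pi^*\theta^0\wedge\alpha^0$ off the nodal fiber, where
$\theta^0=dp^0$ is $V$-valued and $\alpha^0=dq^0$ is
$\Lambda\otimes\bR$-valued.

We first make the realization smooth. It defines a second smooth structure on
$B-N$, with charts $p$ away from the folds and $f^{-1}\circ p$, in a suitable
integral basis, at each fold. The two smooth structures have the same corners.
Near each node the affine structures given by $p$ and $p^0$ are isomorphic by
an orientation preserving homeomorphism, by (4). Smoothings of surfaces are
unique up to isotopy, so after moving the realization we may assume that the
two smooth structures agree, and that the two affine structures agree near the
nodes. Then $\theta=dp$ is a smooth closed $V$-valued $1$-form on $B-N$. Near a
node $\theta=A\theta^0$, where $A\in SL(2,\bZ)$ commutes with $T$, and so
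$A=\pm T^k$. An isotopy that turns a small disk about the node through one full
rotation changes $k$ by $\pm1$. We may therefore assume that
$\theta=\pm\theta^0$ near each node.

Next we choose a flat connection. Using a partition of unity on $B$, patch the
forms $dq$ and $\alpha^0$ into a $\Lambda\otimes\bR$-valued $1$-form $\alpha$
on the union of the regular fibers. By (1), in each chart
$\alpha=dq+\pi^*\beta$ with $\beta$ smooth up to $\partial B$. Thus
$d\alpha=\pi^*F$ for a smooth $2$-form $F$ on $B$ that vanishes near $N$. Let
$B^\circ$ be $B$ with small disks around the nodes removed. Since
$\partial B\ne\emptyset$, the second cohomology of $B^\circ$ relative to the
boundaries of these disks vanishes for all local coefficients. So $F$ has a
primitive that vanishes near $N$. After subtracting it we have $d\alpha=0$, and
still $\alpha=\alpha^0$ near the nodal fibers.

Put $\omega=\pi^*\theta\wedge\alpha$. This form is closed, and $\omega^2>0$ on
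the regular fibers by our orientation convention. Near a nodal fiber it is
$\pm\omega^0$. In a chart, $\beta$ is now closed, and we remove it by
multiplying the $z_j$ by functions of $x$ of modulus one. Then
$\omega=dp_1\wedge dq_1+dp_2\wedge dq_2$. At a boundary point other than a
fold, normalize $p_j$ to vanish on $\{x_j=0\}$ for each edge through the point.
Since $p$ is a chart, $p_j=\pm u_jx_j$ with $u_j$ smooth and positive.
Replacing $z_j$ by $\sqrt{u_j}\,z_j$ shows that $\omega$ extends as a
symplectic form. At a fold, the same rescaling applied to the chart
$(s,t)=f^{-1}\circ p$ turns $\omega$ into \eqref{fold.eq}. In every chart the
torus action is Hamiltonian, with moment map $p$.
\end{proof}

\section{Near-symplectic models}

This section supplies the pieces from which all our realizations are made, and
the moves that join them.

\subsection{Arcs and slits}

An \emph{arc} in a weighted surface $B$ is a properly embedded arc $a$ that
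avoids the nodes and corners. It is \emph{transverse} if the lines at its two
ends are distinct when compared by parallel transport along $a$, and
\emph{parallel} otherwise. Cut $B$ along $a$ and shrink each of the two copies
of $a$ to a \emph{marked point}. This gives a weighted surface $B_a$. The
marked points are corners if $a$ is transverse, and points of edges if $a$ is
parallel. We compare the fibers of $V$ at the two marked points by trivializing
$V$ near $a$.

\begin{lemma}\label{corner.lem}
If $a$ is transverse and $B_a$ has a realization, then $B$ has a realization
with one more fold.
\end{lemma}

\begin{proof}
Let $\ell$ and $\ell'$ be the lines at the ends of $a$. They divide the plane
into four wedges, and the realization identifies neighborhoods of the marked
points with neighborhoods of the apex in two of them, $K_1$ and $K_2$. Orient a
neighborhood of $a$. On one side of $a$ the oriented boundary runs first along
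$\ell$ and then along $\ell'$, and on the other side the order is reversed.
Opposite wedges have the same order, so $K_1$ and $K_2$ are adjacent. Say their
common ray lies in $\ell'$.

Glue $K_1$ to $K_2$ along a short initial segment of this ray. As
$K_1\cup K_2$ is a half-plane bounded by $\ell$, the apex becomes an ordinary
point of an edge. The other end of the segment becomes a fold whose slit lies
along $\ell'$. The gluing joins the two edges with line $\ell$, joins the two
edges with line $\ell'$, and identifies the fibers of $V$ as prescribed. So the
result is the weighted surface $B$, with the segment in the role of $a$.
\end{proof}

\begin{lemma}\label{edge.lem}
Let $a$ be parallel, and let $B_a$ have a realization in which neither marked
point is a fold. Suppose that one of the following holds.
\begin{itemize}
\item[(i)] The half-planes at the two marked points lie on opposite sides of
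$\ell$.
\item[(ii)] The marked points lie in different components of $B_a$.
\item[(iii)] Some marked point lies on an edge that contains a fold.
\end{itemize}
Then $B$ has a realization with two more folds, one at each end of $a$.
\end{lemma}

\begin{proof}
In case (i), glue the half-planes along a short segment of their common
boundary. Both ends of the segment become folds. The orientation of $V$ orients
the two sides compatibly, as it does near $a$ in $B$, so the result is the
weighted surface $B$.

Suppose (i) fails. In case (ii), negate the realization on one component. In
case (iii), slide a fold adjacent to a marked point past that point. This
reverses the half-plane there and leaves the other one unchanged. Either way we
are back in case (i).
\end{proof}

A \emph{slit} is an embedded path $c$ from a node to a point of an edge, which
otherwise avoids $N\cup\partial B$. It is \emph{transverse} if the eigenline,
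transported along $c$, differs from the line of the edge, and \emph{parallel}
otherwise. Cut along $c$ and shrink the two banks, together with the node, to
one marked point. We get a weighted surface $B_c$ with one node fewer. The
lines on the two sides of the marked point differ by $T$, so the marked point
is a corner exactly when $c$ is transverse.

\begin{lemma}\label{node.lem}
If $B_c$ has a realization, then $B$ has one with the same number of folds.
\end{lemma}

\begin{proof}
Choose a positively oriented integral basis in which the eigenline is the
$x$-axis.

Let $c$ be transverse. The line of the incoming edge at the marked point is
spanned by a vector $u=(a,b)$ with $b>0$. One passes from the incoming edge to
the outgoing edge by crossing $c$ counterclockwise around the node. So the line
of the outgoing edge is spanned by $u'=-Tu=(b-a,-b)$. The convex wedges with
this incoming and this outgoing line are $\pm K$, where $K$ is spanned by $u$
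and $u'$. Changing the sign of the basis if necessary, we may assume the wedge
is $K$. It contains the eigenline direction $u+u'$ in its interior. Translate
$K$ so that its apex is at $(-h,0)$, with $h>0$ small, and give it the affine
structure of $\cN$. This changes the structure only along the segment from
$(-h,0)$ to $0$. The chart $\varphi$ takes $u$ to $-u'$ and fixes $u'$, so the
apex becomes an ordinary point of an edge. We have realized $B$, with the
segment in the role of $c$. This is the base of the rational ball constructed
in \cite[Section 3.3]{Sym.blowdowns}.

Let $c$ be parallel. We may assume that the marked point is not a fold, and
that it is the origin of the half-plane $\{y\ge0\}$. Remove the triangle with
vertices $(0,0)$, $(h,0)$, $(0,h)$, and glue its two non-horizontal sides by
$(x,y)\mapsto(x+h-y,\,y)$. This is the almost toric blowup \cite{Zung,LS}. It
keeps the edge straight and creates a node at $(0,h)$ with horizontal
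eigenline. The monodromy of a node is determined by its eigenline, so we have
again realized $B$.
\end{proof}

\subsection{Polygons}

A \emph{polygon} is a weighted disk $P$ with no nodes and with $r\ge2$ corners.
Trivialize $V$, orient $P$ and $V$ compatibly, and choose a Euclidean metric on
$V$. Let $\ell_0,\dots,\ell_{r-1},\ell_r=\ell_0$ be the lines of the edges in
order, and let $t_i\in(0,\pi)$ be the counterclockwise angle from $\ell_{i-1}$
to $\ell_i$. Then $t_1+\dots+t_r=k\pi$ for an integer $k=k(P)\ge1$. The number
$k\pi$ is the positive turning of \cite{GS}.

If $k=2$, rotate a direction of $\ell_0$ successively through $t_1,\dots,t_r$.
The resulting directions go once around the circle in steps smaller than $\pi$,
so some positive linear combination of them vanishes. Hence $P$ is realized by
a convex polygon.

\begin{lemma}\label{convex.lem}
A polygon with $k\ge2$ can be cut by $k-2$ transverse arcs into $k-1$ polygons,
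each of which is realized by a convex polygon.
\end{lemma}

\begin{proof}
Let $k\ge3$, and let $j$ be the least index with $\phi=t_1+\dots+t_j>\pi$. Then
$\phi<2\pi$. So $j<r$, and an arc from edge $0$ to edge $j$ is transverse. The
two polygons it cuts off have turnings $\phi+(2\pi-\phi)=2\pi$ and
$(k\pi-\phi)+(\phi-\pi)=(k-1)\pi$. Now use induction.
\end{proof}

For a polygon $P$, let $X_P$ be the quotient of $P\times T^2$ in which the
prescribed circle is collapsed over each edge, and the whole torus over each
corner. It is a closed oriented orbifold. If $k=2$, it is a projective toric
surface with its complex orientation.

\begin{lemma}\label{bplus.lem}
$b^+(X_P)=k(P)-1$.
\end{lemma}

For smooth $X_P$ compare \cite[Proposition 1.11]{GS}.

\begin{proof}
Two independent circles are collapsed, so $b_1(X_P)=0$. Also $\chi(X_P)=r$, and
hence $b_2(X_P)=r-2$. The preimage of a transverse arc is a lens space, so it
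splits the rational intersection form into those of the two smaller polygons.
Each convex polygon contributes a class of positive square. Therefore
$b^+(X_P)\ge k-1$, by Lemma \ref{convex.lem} if $k\geq 2$ and trivially if
$k=1$. Reversing the orientation of $V$ reverses that of $X_P$ and replaces
each $t_i$ by $\pi-t_i$. The same bound then gives $b^-(X_P)\ge r-k-1$. The two
lower bounds add up to $r-2$, so both are equalities.
\end{proof}

\begin{prop}\label{cut.prop}
Let $\pi\colon X\to B$ be a standard fibration, with $\partial B\neq\emptyset$,
that is not parallel. Then $B$ can be cut down to a polygon $P$ along
$1-\chi(B)$ transverse arcs and one transverse slit for each node. Moreover,
$b^+(X)=k(P)-1$.
\end{prop}

\begin{proof}
Among all systems of disjoint arcs and slits that cut $B$ down to one disk $P$
without nodes, choose one with as many transverse members as possible. The
corners and marked points divide $\partial P$ into segments, each carrying a
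line in the trivial bundle $V|_P$. These lines are not all equal. If they were,
the common line would extend across every cut, and $\pi$ would be parallel.

Suppose an arc $a$ of the system is parallel. Its two marked points divide
$\partial P$ into two parts. We can choose a segment in each part so that the
two lines differ. An arc $a'$ in $P$ joining these segments is transverse. It
separates the two copies of $a$, so replacing $a$ by $a'$ again gives a system
that cuts $B$ down to a disk. This contradicts our choice. Similarly, a
parallel slit could be replaced by a path in $P$ from its node to a segment
whose line is not the eigenline. So all the cuts are transverse, and $P$ is a
polygon.

The preimage of a regular neighborhood of a transverse slit is a rational
homology ball \cite[Section 3.3]{Sym.blowdowns}. Indeed, up to homotopy it is a
circle fiber with one disk attached, along the image of the vanishing cycle, by
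a map of nonzero degree. Thus $X$ is obtained from $X_P$ by deleting cones on
lens spaces, gluing some of these lens spaces in pairs, and filling the rest
with rational homology balls. By the Mayer--Vietoris sequence, $X$ and $X_P$
have the same rational intersection form. Now apply Lemma \ref{bplus.lem}.
\end{proof}

\subsection{Cylinders and M\"obius bands}

In a parallel fibration there are no corners, and the lines of the edges extend
to a flat line subbundle $\ell\subset V$. Its holonomy is $\epsilon$. Since the
orientations of $V$ match those of $B$, the holonomy of $V/\ell$ is
$\epsilon w$. All arcs and slits are parallel, and cutting along them preserves
this structure. We call such weighted surfaces \emph{parallel}.

Write $A^\pm$ for a parallel annulus and $M^\pm$ for a parallel M\"obius band,
without nodes, where the sign is the value of $\epsilon$ on the core. We call
these pieces \emph{positive} or \emph{negative} accordingly. The notation
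suppresses the shear part of the holonomy, which is arbitrary.

\begin{example}\label{strip.ex}
Positive pieces have realizations without folds. In a basis with $\ell$
horizontal, the holonomy along the core is $(x,y)\mapsto(x+ny,\pm y)$ for some
$n\in\bZ$. Choose $\delta>0$ with $|n|\delta<1$, and take the quotient of the
strip $\{|y|\le\delta\}$ by $(x,y)\mapsto(x+ny+1,\pm y)$. Identify the quotient
with the given piece, composing with a reflection across the core if this is
needed to match the orientations.
\end{example}

\begin{prop}\label{parallel.prop}
A connected parallel weighted surface $B$, with $\partial B\neq\emptyset$ and
$\chi(B)<0$, has a realization unless it is of type {\rm(E1)}, {\rm(E2)} or
{\rm(E3)}.
\end{prop}

\begin{proof}
By Lemma \ref{node.lem} we may assume there are no nodes. We view boundary
connected sums as a disk with bands attached, and write $C$ for the boundary
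component along which the sums are formed. Lemma \ref{edge.lem} gives four
rules.

\begin{itemize}
\item[(a)] If $B_1$ and $B_2$ have realizations, then $B_1\bsum B_2$ has one
with a fold on $C$. This is case (ii).

\item[(b)] If $B_1$ has a realization, then $B_1\bsum A^-$ has one with a fold
on $C$ and a fold on the new boundary component. To see this, cut along the
cocore of the band, and move all folds off the boundary interval between its
two feet. The holonomy of $V/\ell$ around $A^-$ is $-1$, so case (i) applies.

\item[(c)] If $B_1$ has a realization with a fold on $C$, then we may attach
any band with a foot on $C$. The result has a realization with a fold on each
side of the band. This is case (iii).

\item[(d)] A torus or Klein bottle with one hole and with $\epsilon w=1$ has a
realization with folds. Indeed, some arc cuts it down to $A^+$, with one marked
point on each boundary circle. Since $V/\ell$ is trivial, case (i) applies to
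the realization of Example \ref{strip.ex}.
\end{itemize}

Suppose first that $B$ is planar or non-orientable. Then it is a boundary
connected sum of $1-\chi(B)\ge2$ annuli and M\"obius bands. Consider the sums
of two pieces.
\begin{itemize}
\item Two positive pieces are covered by (a).
\item A positive piece and $A^-$ are covered by (b).
\item $M^-\bsum M^-$ is covered by (d).
\item $M^-\bsum A^-$ can also be written as $M^+\bsum A^-$, by sliding one foot
of the twisted band over the other band. By (b) it has a realization with a
fold on each boundary component.
\item $A^-\bsum A^-$ is a pair of pants whose boundary circles have signs
$-,-,+$. It can also be written as $A^+\bsum A^-$, so it has a realization.
\item $M^-\bsum A^+$ is of type (E2), and $M^-\bsum M^+$ is of type (E3).
\end{itemize}
This settles the case of two pieces, and in the first four cases there is a
fold on $C$. Now take any three pieces. Either two of them form one of the
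first four cases, or all three are $A^-$. In the latter event (b), applied to
$A^-\bsum A^-$, gives a realization with a fold on $C$. So some partial sum has
a realization with a fold on $C$, and (c) lets us add the remaining pieces one
at a time.

Suppose next that $B$ is orientable of positive genus. If it is a torus with
one hole, then it is covered by (d) or is of type (E1). Otherwise it is a
boundary connected sum of at least two pieces, each an annulus or a torus with
one hole. Each of these tori contains a non-separating simple closed curve on
which $\epsilon=1$. So it is obtained from $A^+$ by attaching a band that joins
$C$ to the other boundary circle. Without these bands we have a sum of at least
two annuli, one of which is positive. By the previous paragraph this sum has a
realization with a fold on $C$. Attach the bands using (c).
\end{proof}

\section{The classification}

The models of the previous section give all the forms we need. It remains to
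understand the exceptional fibrations.

\begin{lemma}\label{obstruction.lem}
An exceptional fibration is not almost toric for any near-symplectic form.
\end{lemma}

\begin{proof}
Suppose it is. By facts (2)--(4) the local moment maps form a realization.
Composing them with $V\to V/\ell$ gives local functions $y$ on $B$, well defined
up to sign and additive constants, and locally constant on $\partial B$. They
extend over the nodes, where they are the coordinate $y$ of $\cN$. Their
differences on overlaps define a class in $H^1(B;\bR_{\epsilon w})$, with
coefficients twisted by $\epsilon w$, and this class restricts to zero on
$\partial B$.

In all three cases $\epsilon$ and $w$ are trivial on $\partial B$. So the class
comes from $H^1(\bar B;\bR_{\epsilon w})$, where $\bar B$ is the closed surface
obtained by filling the holes. This group vanishes. In case (E2) it is
$H^1(\bR P^2;\bR)$. In cases (E1) and (E3) we have $H^0=0$ because
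$\epsilon w\ne1$, we have $H^2=0$ by duality because $\epsilon\ne1$, and
$\chi(\bar B)=0$.

Let $\hat B$ be $B$ itself in case (E2), and the double cover defined by
$\epsilon w$ in the other cases. It is connected, it has exactly two boundary
circles, and $\chi(\hat B)<0$. By the previous paragraph, $y$ is a single
valued function on $\hat B$. It has no local extremum in the interior, so one
boundary circle is its maximum and the other is its minimum. Near a fold,
however, $y$ takes values on both sides of its value on the boundary. Hence
there are no folds. The level sets of $y$ then form a nonsingular topological
foliation of $\hat B$ with the boundary circles as leaves. This forces
$\chi(\hat B)=0$, a contradiction.
\end{proof}

The obstruction depends on the fibration and not on the manifold. To see this
we change the torus action on part of $X$, a device used by Pao \cite{Pao} for
global actions.

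\begin{lemma}\label{refiber.lem}
The total space of an exceptional fibration has a parallel standard fibration
over a pair of pants, with the same number of nodes.
\end{lemma}

\begin{proof}
Write $B$ as a disk with two bands, with all the nodes in the bands. By fact
(1), the preimage of the disk is equivariantly diffeomorphic to
$S^1\times(S^3-\bigcup_{i=1}^4D_i)$, with the balls $D_i$ as in
Definition \ref{sums.def}. Consider the isometries of
$S^3\subset\bC\times\bR^2$ given by $(z,v)\mapsto(z,Rv)$ with $R$ a rotation,
and by $(z,v)\mapsto(\bar z,Rv)$ with $R$ a reflection. They preserve
orientation and normalize the circle action. On the orbit disk they move the
foot of a band to any position, with either orientation.

Choose one such isometry $g_i$ for each $i$, so that the balls $g_i(D_i)$ have
disjoint closures and the two bands, attached at their new feet, are untwisted
and do not interlace. By the disk theorem there is a diffeomorphism of $S^3$
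that agrees with $g_i$ near $D_i$ for every $i$. So reattaching the preimages
of the bands through the maps $\mathrm{id}\times g_i$ does not change $X$.
These maps are equivariant up to automorphisms of $T^2$ that preserve the
collapsed circle. Thus the local actions fit together into a parallel standard
fibration, and its base is a pair of pants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thm}]
A near-symplectic form has $\int_X\omega^2>0$, so $b^+(X)>0$ is necessary.
Exceptional fibrations are excluded by Lemma \ref{obstruction.lem}.

Conversely, assume that $b^+(X)>0$ and that $\pi$ is not exceptional. By
Proposition \ref{form.prop} it suffices to realize the weighted surface $B$.

Suppose $\pi$ is not parallel. Proposition \ref{cut.prop} cuts $B$ down to a
polygon with $k=b^+(X)+1\ge2$, and Lemma \ref{convex.lem} cuts this polygon
into convex polygons. All the cuts are transverse, so Lemmas \ref{corner.lem}
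and \ref{node.lem} undo them one at a time.

Suppose $\pi$ is parallel. If $\chi(B)<0$, use
Proposition \ref{parallel.prop}. If $\chi(B)=0$ and $\epsilon=1$, use
Example \ref{strip.ex} and Lemma \ref{node.lem}. In the remaining cases $B$ is
a disk, or $\chi(B)=0$ and $\epsilon\ne1$, and we claim that $b^+(X)=0$. The
kernel of $H_1(X;\bQ)\to H_1(B;\bQ)$ is a quotient of the coinvariants of
$(\Lambda/\Lambda_0)\otimes\bQ$. It therefore has dimension at most one, and it
vanishes if $\epsilon\ne1$. So in these cases $b_1(X)\le1$. If there are $n$
nodes then $\chi(X)=n$, and hence $b_2(X)\le n$. Choose disjoint slits. Over
each of them the vanishing cycle is the circle that collapses at the edge. Its
thimble has framing $-1$ relative to the fiber, and its collapsing disk has
framing $0$. Together they form a sphere of square $-1$. These $n$ spheres are
disjoint, so $b^-(X)\geq n$, which proves the claim.

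Finally, a fibration over a pair of pants is not exceptional. The last
assertion of the theorem thus follows from Lemma \ref{refiber.lem} and
Propositions \ref{parallel.prop} and \ref{form.prop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{list.thm}]
Let $\pi\colon X\to B$ be locally toric for a near-symplectic form. If $B$ is
closed there are no circle fibers, so the form has no zeros by fact (3). Then
$\pi$ is a Lagrangian torus bundle, and $B$ is a torus or a Klein bottle
\cite{LS}. Now let $\partial B\ne\emptyset$. If $\pi$ is not parallel, we have
just cut $B$ along transverse arcs into convex polygons, and by fact (1) this
exhibits $X$ as a toric sum. If $\pi$ is parallel, cutting $B$ down to a disk
exhibits $X$ as a tube sum. In this case $\chi(X)=0$, so $b_2(X)=2b_1(X)-2$,
and $b^+(X)>0$ gives $b_1(X)\ge2$.

For the converse there is nothing to prove in case (1). Toric sums and tube
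sums come with standard fibrations that have no nodes. That of a toric sum is
not parallel, and each toric surface contributes a class of positive square, so
Theorem \ref{main.thm} applies. That of a tube sum is parallel. If $b_1\ge2$,
the estimate of $b_1$ in the previous proof shows that either $\chi(B)<0$, or
$\chi(B)=0$ and $\epsilon=1$. In both cases that proof produces a form, after a
change of fibration if the given one is exceptional.
\end{proof}

The construction also counts the circles of zeros. Each transverse arc
contributes one circle and each parallel arc two. So our forms vanish along
$b^+(X)-\chi(B)$ circles when $\pi$ is not parallel, and along $-2\chi(B)$
circles when it is. For instance, the toric surface
$(\bC P^1\times\bC P^1)/\{\pm1\}$ has four singular points, each with link
$\bR P^3$. Gluing these links in pairs gives a toric sum whose fundamental
group is the product of $\bZ/2$ with a free group of rank two. It is locally
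toric for a form with two circles of zeros.

The list in Theorem \ref{list.thm} has repetitions, as
Lemma \ref{refiber.lem} already shows. We have not tried to decide when two
toric sums are diffeomorphic. A natural first question is whether a toric sum
with free fundamental group is always a connected sum of copies of $\bC P^2$,
$\overline{\bC P}{}^2$, $S^2\times S^2$ and $S^1\times S^3$.

\end{document}
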